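\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}{\paragraph{\normalfont \textit{Proof:}}}{\hfill$\square$\medskip}

\newcommand{\KH}{\mathbf{KHaus}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Si}{\mathbb{S}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\rel}{\rightsquigarrow}

\begin{document}

\title{Classifying compact Hausdorff locales by closed relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Henry and Townsend's theorem that compact Hausdorff locales over a locale $X$, and all maps between them, are described by principal bundles over $X$ for a single localic groupoid, and $\Si$-homotopies between them.

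The groupoid consists of the closed relations $g$ on the Cantor locale with $gg^{\circ}g=g$. Both the objects and the homotopies are handled by one elementary construction together with the calculus of relations.
\end{abstract}

\section{Introduction}

The paper \cite{HTClass} produces a localic groupoid whose principal bundles over any locale $X$ are the compact Hausdorff locales in $Sh(X)$, and recovers the maps between these locales as Sierpi\'{n}ski homotopies. The proof has two independent halves. For objects it uses the classifying topos of normal distributive lattices, a localic cover of that topos, the stability of a completion of such lattices under change of base, and a criterion for a stack to be geometric. For homotopies it uses the main theorem of a second paper \cite{HTPre}, on compact Hausdorff locales in presheaf toposes. Our aim here is to prove the whole theorem directly, without any of these.

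Two later papers are close to this one. Townsend \cite{TowLK} extends the first half of the argument to locally compact locales. Manuell and Wrigley \cite{MW} construct the groupoid independently, as part of a much more general theory based on generalised presentations and anafunctors. In both papers non-invertible maps are recorded by a localic category. The idea of building the groupoid from subquotients of the Cantor locale is due to Manuell and Wrigley, and our groupoid is theirs in substance. So is the fact that every compact Hausdorff locale becomes such a subquotient after a change of base \cite[Theorem 3.7]{MW}, which we shall reprove. What we contribute is the argument, and in particular the observation that subquotients also give the homotopies.

The argument imitates the classification of vector bundles by a Grassmannian. Call a closed relation $s$ an isometry if $s^{\circ}s=1$, where $s^{\circ}$ is the converse relation. We first write down an isometry from any compact Hausdorff locale $A$ over $X$ into a Cantor cube $2^I$ (Proposition \ref{cube}). No change of base is needed, and $I$ is just the set of opens of $A$. The isometries from $A$ into $2^{\NN}$ then form a principal bundle, the analogue of a Stiefel bundle: the unique arrow taking $s$ to $s'$ is $s's^{\circ}$. Having this bundle explicitly removes the need for cocycles, anafunctors or general results on stacks.

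For the homotopies, note that $A$ is determined by the closed relation $ss^{\circ}$ on $2^I$. A closed relation over $\Si\times X$ is simply an inclusion between two closed relations over $X$, and such an inclusion induces a map of subquotients. This short calculation (Proposition \ref{chains}) takes the place of \cite{HTPre}.

No result of \cite{HTClass}, \cite{HTPre}, \cite{MW} or \cite{TowLK} is used. The general facts that we quote are listed in the next section, and we make no use of excluded middle.

\section{Background and preliminary material}

\subsection{Locales}

We write $\Op A$ for the frame of opens of $A$, and $f^*\dashv f_*$ for the maps on opens determined by a locale map $f$. A \emph{point} of $A$ means a map $W\to A$ from an arbitrary locale. The pullback to $W$ of a locale $A$ over $X$ is written $A_W$, or $A_w$ if the map $w:W\to X$ needs to be named.

A map $f$ is \emph{proper} if $f_*$ preserves directed joins and $f_*(u\vee f^*v)=f_*u\vee v$. Let $\KH_X$ be the full subcategory of $\Loc/X$ on the proper maps $A\to X$ with proper (that is, closed) diagonal $A\to A\times_XA$. This is the category of compact Hausdorff locales in $Sh(X)$. Its groupoid of isomorphisms is $\KH_X^{\cong}$. A map $p:P\to X$ is \emph{of effective descent} if pullback along $p$ is an equivalence from $\Loc/X$ to the category of locales over $P$ equipped with descent data.

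We quote the following standard facts.

\begin{enumerate}
\item[(L1)] Proper maps and proper surjections are stable under pullback. If $f'$ is the pullback of a proper map $f$ along $p$, and $p'$ is the other projection, then $p^*f_*=f'_*p'^*$. See \cite{Ver} or \cite[C3.2]{Elephant}.

\item[(L2)] $\KH_X$ is Barr-exact. Its finite limits are those of $\Loc/X$, its maps are proper, its subobjects are the closed sublocales and its regular epimorphisms are the surjections. See \cite[\S 4]{KT}, which builds on \cite{Ver,TowThesis} and is valid in any topos.

\item[(L3)] Open surjections are stable under pullback and are of effective descent \cite{JT}. Effective descent morphisms are stable under pullback and are coequalizers of their kernel pairs; and if a composite $pq$ is of effective descent then so is $p$ \cite{JST}.

\item[(L4)] Every locale $A$ has a surjection $d:D\to A$ such that $d^*u$ is complemented for all $u\in\Op A$. Take $\Op D$ to be the frame of nuclei on $\Op A$ \cite[II.2]{Stone}.

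\item[(L5)] For a set $I$, let $2^I$ be the locale whose points $W\to 2^I$ are the $I$-indexed families of complemented opens of $W$. It is a Stone locale, so it is compact Hausdorff and locally compact. Hence the exponential $\Si^{2^I}$ exists, where $\Si$ is the Sierpi\'{n}ski locale \cite[VII.4]{Stone}.

\item[(L6)] If $I$ is inhabited and $E_I$ is the locale of surjections $\NN\to I$, then $E_I\to 1$ is an open surjection. (The finite sequences in $I$ form an inhabited site for $E_I$ with all covers inhabited; see \cite[V.3]{JT}.)
\end{enumerate}

The next lemma is essentially \cite[Proposition 3.6]{HTClass}, where it is proved using power locales. It also follows directly from (L1).

\begin{lemma}\label{descend}
Let $p:P\to X$ be of effective descent and let $f:A\to X$ be a locale map. If $A_P$ is in $\KH_P$ then $A$ is in $\KH_X$.
\end{lemma}
\begin{proof}
Let $f':A_P\to P$ and $p':A_P\to A$ be the projections, and let $u\in\Op A$. By (L1) the open $f'_*p'^*u$ has the same inverse image along both projections $P\times_XP\to P$, so by (L3) it is $p^*v$ for some $v$. Since $p^*$ and $p'^*$ reflect order,
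\[ w\leq v\iff f'^*p^*w\leq p'^*u\iff f^*w\leq u \]
for all $w\in\Op X$. Thus $v=f_*u$, and so $p^*f_*=f'_*p'^*$. As $p^*$ is an injective frame homomorphism, the two conditions for properness pass from $f'$ to $f$. The same argument applies to the diagonal of $A$, whose pullback along the effective descent morphism $(A\times_XA)_P\to A\times_XA$ is the diagonal of $A_P$.
\end{proof}

\subsection{Principal bundles}

Let $\GG$ be a localic groupoid with objects $G_0$, arrows $G_1$, domain map $d_0$ and codomain map $d_1$. A $\GG$-object is a map $x:P\to G_0$ with an associative and unital action $g\cdot y$, defined when $d_0g=x(y)$ and satisfying $x(g\cdot y)=d_1g$. It is a \emph{principal bundle} over $X$ when it comes with an invariant effective descent morphism $p:P\to X$ such that, for any points $y,z$ of $P$ with $py=pz$, there is exactly one point $g$ of $G_1$ with $g\cdot y=z$. In other words $G_1\times_{G_0}P\cong P\times_XP$, as in \cite{HTClass}.

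Principal bundles and equivariant maps over $X$ form a category $Prin_{\GG}(X)$, which is pseudo-functorial in $X$ by pullback. It is a groupoid: the pullback of a bundle map $P\to Q$ along $p$ is identified with the identity of $G_1\times_{G_0}P$, and pullback along $p$ reflects isomorphisms.

\subsection{Relations}

A \emph{relation} $r:A\rel B$ in $\KH_X$ is a closed sublocale $R$ of $A\times_XB$. By (L2) we have the usual calculus of relations of an exact category \cite{FS}; its use for compact Hausdorff locales goes back to \cite{TowThesis}. We compose from right to left and write $r^{\circ}$ for the converse. Recall that $1\subseteq r^{\circ}r$ if and only if $R\to A$ is a surjection, and $r^{\circ}r\subseteq 1$ if and only if $R\to B$ is monic. The maps are the relations $f$ with $1\subseteq f^{\circ}f$ and $ff^{\circ}\subseteq 1$, and \emph{an inclusion between two maps is an equality}. By (L1) all of this structure is preserved by change of base.

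\begin{definition}
An \emph{isometry} is a relation $s:A\rel B$ with $s^{\circ}s=1$. A \emph{projector} on $B$ is a relation $e:B\rel B$ with $e=e^{\circ}=ee$. The projector of an isometry $s$ is $ss^{\circ}$.
\end{definition}

So an isometry presents $A$ as a quotient of a closed sublocale of $B$, and a projector is a closed partial equivalence relation. Monomorphisms are isometries, and isometries compose. By exactness \emph{every projector is the projector of an isometry}: take the quotient of its domain.

\begin{lemma}\label{nested}
Let $s:A\rel B$ and $t:A'\rel B$ be isometries. Then $tt^{\circ}\subseteq ss^{\circ}$ if and only if there is a map $\tau:A'\to A$ with $t\subseteq s\tau$, and necessarily $\tau=s^{\circ}t$. If $tt^{\circ}=ss^{\circ}$ then $\tau$ is an isomorphism and $t=s\tau$.
\end{lemma}
\begin{proof}
Suppose $tt^{\circ}\subseteq ss^{\circ}$ and put $\tau=s^{\circ}t$. Then
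\[ \tau^{\circ}\tau\supseteq t^{\circ}tt^{\circ}t=1,\qquad
\tau\tau^{\circ}\subseteq s^{\circ}ss^{\circ}s=1,\qquad
s\tau\supseteq tt^{\circ}t=t, \]
and these are equalities if the projectors are equal. Conversely, if $\tau$ is a map with $t\subseteq s\tau$ then $tt^{\circ}\subseteq s\tau\tau^{\circ}s^{\circ}\subseteq ss^{\circ}$. So $s^{\circ}t$ is a map, and it is contained in $s^{\circ}s\tau=\tau$, hence equal to $\tau$.
\end{proof}

Write $2^I_X$ for the object $X\times 2^I$ of $\KH_X$. Relations $2^I_X\rel 2^J_X$ correspond to opens of $X\times 2^{I+J}$, and so by (L5) to maps from $X$ to the locale
\[ R(I,J)=\Si^{2^{I+J}}. \]
Composition and converse are natural in $X$, so by the Yoneda lemma they are given by maps between these locales. Equations in these operations therefore define sublocales, as equalizers.

\section{Subquotients of Cantor cubes}

This section contains the construction on which everything else rests. Let $[n]$ be the ordered set $\{0\leq\dots\leq n\}$. A \emph{chain} in $\KH_X$ is a functor $[n]^{op}\to\KH_X$; it has objects $A_i$ and maps $\tau_{ij}:A_j\to A_i$ for $i\leq j$. Only the case $n=0$ is needed before the last section.

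\begin{proposition}\label{cube}
For any chain $(A_i,\tau_{ij})$ in $\KH_X$ there are an inhabited set $I$ and isometries $s_j:A_j\rel 2^I_X$ such that $s_j\subseteq s_i\tau_{ij}$ whenever $i\leq j$. In particular every object of $\KH_X$ has an isometry into some $2^I_X$.
\end{proposition}
\begin{proof}
Let $I$ be the set of pairs $(i,u)$ with $u\in\Op A_i$. Let $S_j$ be the sublocale of $A_j\times 2^I$ whose points $(a,k)$ satisfy
\begin{equation}\label{defS}
(\tau_{ij}a)^*u\leq k_{i,u}\quad\text{and}\quad(\tau_{ij}a)^*(\neg u)\leq\neg k_{i,u}
\qquad(i\leq j,\ u\in\Op A_i),
\end{equation}
where $\neg$ is the pseudocomplement. As $k_{i,u}$ is complemented, each condition says that a certain open of $A_j\times 2^I$ has inverse image $0$. So $S_j$ is closed and defines a relation $s_j:A_j\rel 2^I_X$. For $i\leq j$ the conditions for $(\tau_{ij}a,k)$ to lie in $S_i$ are among those for $(a,k)$ to lie in $S_j$, so $s_j\subseteq s_i\tau_{ij}$.

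\emph{The map $S_j\to A_j$ is a surjection.} Take $d:D\to A_j$ as in (L4). Put $k_{i,u}=(\tau_{ij}d)^*u$ for $i\leq j$, and $k_{i,u}=0$ for $i>j$. Then $(d,k)$ satisfies (\ref{defS}), so the surjection $d$ factors through $S_j$.

\emph{The map $S_j\to 2^I_X$ is monic.} Let $(a,k)$ and $(b,k)$ be points of $S_j$ over the same point of $X$. The open complement of the diagonal in $A_j\times_XA_j$ is a join of rectangles $u\times_Xv$ with $u\wedge v=0$. For each of these $v\leq\neg u$, so
\[ a^*u\wedge b^*v\leq k_{j,u}\wedge\neg k_{j,u}=0. \]
Hence $(a,b)$ factors through the diagonal; that is, $a=b$.

Together these two statements say that $s_j^{\circ}s_j=1$.
\end{proof}

\section{The classifying groupoid}

\begin{definition}
The localic groupoid $\GG$ is given by the following sublocales of $R(\NN,\NN)$:
\[ G_0=\{e\mid e=e^{\circ}=ee\},\qquad G_1=\{g\mid gg^{\circ}g=g\}. \]
The domain and codomain of $g$ are $d_0g=g^{\circ}g$ and $d_1g=gg^{\circ}$. Composition is composition of relations, the identity at $e$ is $e$, and the inverse of $g$ is $g^{\circ}$.
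\end{definition}

If $h^{\circ}h=gg^{\circ}$ then $(hg)^{\circ}(hg)=g^{\circ}g$ and $(hg)(hg)^{\circ}=hh^{\circ}$. So $hg$ lies in $G_1$ and has the right domain and codomain. The other groupoid axioms are immediate.

\begin{proposition}\label{stiefel}
For $A$ in $\KH_X$ there is a locale $V(A)$ over $X$ whose points over any $W\to X$ are the isometries $s:A_W\rel 2^{\NN}_W$. With $x(s)=ss^{\circ}$ and $g\cdot s=gs$, it is a principal $\GG$-bundle over $X$.
\end{proposition}
\begin{proof}
Take an isometry $t:A\rel 2^I_X$ with $I$ inhabited (Proposition \ref{cube}) and put $e=tt^{\circ}$. Over any $W\to X$, the assignments $r=st^{\circ}$ and $s=rt$ give a bijection between isometries $s:A_W\rel 2^{\NN}_W$ and relations $r:2^I_W\rel 2^{\NN}_W$ with $re=r$ and $r^{\circ}r=e$. These two equations define $V(A)$ as a sublocale of $X\times R(I,\NN)$.

If $g^{\circ}g=ss^{\circ}$ then $(gs)^{\circ}(gs)=1$ and $(gs)(gs)^{\circ}=gg^{\circ}$. Also $(ss^{\circ})s=s$. So we have an action over $X$. Given points $s,s'$ over the same point of $X$, the relation $g=s's^{\circ}$ lies in $G_1$, has domain $ss^{\circ}$ and satisfies $gs=s'$. It is the only such arrow, since these properties force $g=gg^{\circ}g=gss^{\circ}=s's^{\circ}$.

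It remains to show that $V(A)\to X$ is of effective descent. Let $W=E_I\times X$, and let $[m\mapsto i]$ be the open on which the generic surjection $\NN\to I$ sends $m$ to $i$. Precomposition with this surjection is a map $\mu:2^I_W\to 2^{\NN}_W$ over $W$, given on points by
\[ \mu(k)_m=\bigvee_{i\in I}[m\mapsto i]\wedge k_i. \]
It is monic because $k_i=\bigvee_m[m\mapsto i]\wedge\mu(k)_m$. Therefore $\mu t:A_W\rel 2^{\NN}_W$ is an isometry. So the projection $W\to X$, an open surjection by (L6), factors through $V(A)$, and (L3) applies.
\end{proof}

An isomorphism $\alpha:A\to B$ induces the bundle map $V(\alpha):s\mapsto s\alpha^{-1}$. For any $Y\to X$ the bundles $V(A_Y)$ and $V(A)_Y$ have the same points, so the functor $V$ is pseudo-natural in $X$.

\begin{proposition}\label{objects}
$V:\KH^{\cong}_X\to Prin_{\GG}(X)$ is an equivalence.
\end{proposition}
\begin{proof}
Let $\phi:V(A)\to V(B)$ be a bundle map. For each point $s:W\to V(A)$ the isometries $s$ and $\phi(s)$ have the same projector. By Lemma \ref{nested} there is a unique isomorphism $\alpha_s:A_W\to B_W$ with $s=\phi(s)\alpha_s$. Since $gs=\phi(gs)\alpha_s$ we have $\alpha_{gs}=\alpha_s$; so $\alpha_s=\alpha_{s'}$ whenever $s$ and $s'$ lie over the same point of $X$. Taking $s$ to be the identity of $V(A)$, we see that $\alpha_s$ descends along $V(A)\to X$ to a unique isomorphism $\alpha:A\to B$. This is the unique $\alpha$ with $V(\alpha)=\phi$, so $V$ is full and faithful.

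Now let $p:P\to X$ be a principal bundle. Its map $x:P\to G_0$ is a projector on $2^{\NN}_P$, so $x=cc^{\circ}$ for an isometry $c:C\rel 2^{\NN}_P$ in $\KH_P$. For points $y,z$ of $P$ with $py=pz$, let $g_{zy}$ be the arrow taking $y$ to $z$. The isometries $g_{zy}c_y$ and $c_z$ both have projector $x(z)$, so there is a unique isomorphism $\theta_{zy}:C_y\to C_z$ with
\[ c_z\theta_{zy}=g_{zy}c_y. \]
By uniqueness $\theta$ commutes with change of base, $\theta_{yy}=1$ and $\theta_{wz}\theta_{zy}=\theta_{wy}$. So $\theta$ is a descent datum, and there are a locale $A$ over $X$ and an isomorphism $\beta:A_P\to C$ with $\beta_z=\theta_{zy}\beta_y$. By Lemma \ref{descend}, $A$ is in $\KH_X$. The isometry $c_y\beta_y$ has projector $x(y)$, and $c_z\beta_z=g_{zy}c_y\beta_y$. Hence $y\mapsto c_y\beta_y$ is a bundle map $P\to V(A)$, and so an isomorphism.
\end{proof}

\section{Sierpi\'{n}ski homotopies}

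Let $\Si_n$ be the locale with $Sh(\Si_n)\simeq\mathbf{Set}^{[n]}$, so that $\Si_1=\Si$. It has global points $0,\dots,n$, and a monotone map $\varphi:[m]\to[n]$ induces a map $\Si_m\to\Si_n$ sending $i$ to $\varphi(i)$.

\begin{definition}[\cite{HTClass}]
$Prin^{\Delta}_{\GG}(X)$ is the simplicial groupoid $[n]\mapsto Prin_{\GG}(\Si_n\times X)$; its $1$-simplices are the \emph{$\Si$-homotopies}. For a category $\mathcal{C}$, $N^{gpd}(\mathcal{C})$ is the simplicial groupoid whose value at $[n]$ consists of the functors $[n]\to\mathcal{C}$ and their natural isomorphisms.
\end{definition}

A subscript $i$ on an object or relation over $\Si_n\times X$ will denote its restriction along $(i,1_X):X\to\Si_n\times X$. For any locale $Y$, restriction identifies the opens of $\Si_n\times Y$ with the sequences $u_0\leq\dots\leq u_n$ of opens of $Y$; these are the subterminal objects of $Sh(Y)^{[n]}$. Taking $Y=X\times 2^{I+J}$ and passing to closed complements gives:
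\begin{quote}
$(*)$ Restriction is an order isomorphism between relations $r:2^I\rel 2^J$ over $\Si_n\times X$ and sequences $r_0\supseteq\dots\supseteq r_n$ of such relations over $X$, ordered termwise.
\end{quote}
Being a change of base, restriction preserves composition and converse.

The following is the case of the main theorem of \cite{HTPre}, relative to $Sh(X)$, on which \cite{HTClass} relies.

\begin{proposition}\label{chains}
There is an equivalence of categories
\[ T:\KH_{\Si_n\times X}\to[\,[n]^{op},\KH_X], \]
pseudo-natural in $X$ and $[n]$.
\end{proposition}
\begin{proof}
Given $A$ in $\KH_{\Si_n\times X}$, take an isometry $s:A\rel 2^I$ over $\Si_n\times X$ (Proposition \ref{cube}). By $(*)$ the projectors $s_is_i^{\circ}$ decrease. So for $i\leq j$, Lemma \ref{nested} shows that $\tau_{ij}=s_i^{\circ}s_j$ is the unique map $A_j\to A_i$ with $s_j\subseteq s_i\tau_{ij}$. By uniqueness these maps form a chain $T(A)=(A_i,\tau_{ij})$.

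Let $B$ be a second object, with isometry $t:B\rel 2^J$ and maps $\sigma_{ij}=t_i^{\circ}t_j$. The assignment $f\mapsto tfs^{\circ}$ on relations $A\rel B$ has the monotone left inverse $r\mapsto t^{\circ}rs$. So by $(*)$, inclusions between relations $A\rel B$ can be tested on restrictions, and this holds for any two objects. In particular a relation is determined by its restrictions, and is a map if they all are. We claim that, for a family of maps $f_i:A_i\to B_i$, the following are equivalent:
\begin{enumerate}
\item[(a)] the $f_i$ are the restrictions of a (necessarily unique) map $A\to B$;
\item[(b)] the relations $r_i=t_if_is_i^{\circ}$ decrease;
\item[(c)] $\sigma_{ij}f_j=f_i\tau_{ij}$ for all $i\leq j$.
\end{enumerate}
Given (a), apply $(*)$ to $tfs^{\circ}$ to get (b). Given (b), the $r_i$ are the restrictions of some $r$, and $t^{\circ}rs$ restricts to the $f_i$, which gives (a). Also (b) gives
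\[ \sigma_{ij}f_j=t_i^{\circ}r_js_j\subseteq t_i^{\circ}r_is_j=f_i\tau_{ij}, \]
an inclusion between maps, and so (c). Finally (c) gives (b):
\[ r_j\subseteq t_i\sigma_{ij}f_j\tau_{ij}^{\circ}s_i^{\circ}=t_if_i\tau_{ij}\tau_{ij}^{\circ}s_i^{\circ}\subseteq r_i. \]

Applied to the identity of $A$, the claim shows that $T(A)$ does not depend on $s$. Applied in general, it shows that $T$ is a full and faithful functor.

For naturality, pull back along the map $\Si_m\times X'\to\Si_n\times X$ given by $\varphi:[m]\to[n]$ and $X'\to X$. We may compute $T$ of the pullback of $A$ using the pullback of $s$, whose $i$th restriction is $(s_{\varphi(i)})_{X'}$. The resulting maps are $(\tau_{\varphi(i)\varphi(j)})_{X'}$. So the canonical isomorphisms between iterated pullbacks, which are coherent, make $T$ pseudo-natural.

For essential surjectivity let $(B_i,\beta_{ij})$ be a chain. Proposition \ref{cube} gives isometries $b_i:B_i\rel 2^I_X$ with $b_j\subseteq b_i\beta_{ij}$. By Lemma \ref{nested} the projectors $b_ib_i^{\circ}$ decrease and $\beta_{ij}=b_i^{\circ}b_j$. By $(*)$ these projectors are the restrictions of a projector over $\Si_n\times X$, which is $ss^{\circ}$ for some isometry $s:A\rel 2^I$. Since $s_is_i^{\circ}=b_ib_i^{\circ}$ there are isomorphisms $\gamma_i:A_i\to B_i$ with $s_i=b_i\gamma_i$. Then $\tau_{ij}=s_i^{\circ}s_j=\gamma_i^{-1}\beta_{ij}\gamma_j$, so $T(A)\cong(B_i,\beta_{ij})$.
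\end{proof}

We can now deduce Theorem 5.5 of \cite{HTClass}.

\begin{theorem}
For the localic groupoid $\GG$ defined above there is an equivalence of simplicial groupoids
\[ N^{gpd}(\KH_X^{op})\simeq Prin^{\Delta}_{\GG}(X), \]
natural in the locale $X$. Thus the principal $\GG$-bundles over $X$ and their $\Si$-homotopies form a category, equivalent to $\KH_X^{op}$.
\end{theorem}
\begin{proof}
Inverting natural isomorphisms identifies $N^{gpd}(\KH_X^{op})([n])$ with the groupoid of isomorphisms of $[\,[n]^{op},\KH_X]$. Propositions \ref{chains} and \ref{objects} then give equivalences
\[ N^{gpd}(\KH_X^{op})([n])\ \xleftarrow{\ T\ }\ \KH^{\cong}_{\Si_n\times X}\ \xrightarrow{\ V\ }\ Prin_{\GG}(\Si_n\times X), \]
both pseudo-natural in $[n]$ and $X$.
\end{proof}

\end{document}
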